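\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title[Exact multiplicity in any dimension]{Exact multiplicity and Morse indices of positive solutions for superlinear indefinite problems in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the positive solutions of the Dirichlet problem for $-\Delta u=(h^+-\mu h^-)g(u)$, where $g$ is superlinear, $h$ has $m$ humps and $\mu$ is large. If the limit problem on the $i$-th hump has $n_i$ positive solutions, all non-degenerate, then there are exactly $\prod_i(n_i+1)-1$ positive solutions, and we determine their Morse indices. In dimension one this proves a conjecture of Feltrin and Troestler. In higher dimension the result covers all subcritical powers, for weights that behave like a power of the distance to the boundary of the humps. Non-degeneracy holds for generic weights, and an example shows that it cannot be dropped, even when the limit problem has a unique positive solution.
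\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of positive solutions of
\begin{equation}\label{P}
\begin{cases}
\,-\Delta u=\bigl(h^+(x)-\mu h^-(x)\bigr)g(u)&\text{in }\Omega,\\
\,u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $h^\pm$ are the positive and negative parts of a weight $h$, and $\mu>0$ is a large parameter. The model nonlinearity is $g(u)=u^p$ with $1<p<p_S$, where $p_S=(N+2)/(N-2)$ if $N\ge3$ and $p_S=+\infty$ if $N\le2$.

G\'omez-Re\~nasco and L\'opez-G\'omez \cite{GRLG} conjectured, for a related equation with a different parameter, that a weight with $m$ humps produces $2^m-1$ positive solutions; see \cite{FLS} for a proof. For \eqref{P} with $N=1$, this lower bound goes back to Gaudenzi, Habets and Zanolin \cite{GHZ} when $m=2$, and Feltrin and Zanolin \cite{FZ} proved it for every $m$ and general $g$. In higher dimension it was obtained variationally by Bonheure, Gomes and Habets \cite{BGH}; see also \cite{GG}. The mechanism is that, as $\mu\to+\infty$, solutions vanish where $h<0$, and on each hump $D_i$ one is left with the limit problem
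\begin{equation}\label{L}
\begin{cases}
\,-\Delta u=h^+(x)g(u)&\text{in }D_i,\\
\,u=0&\text{on }\partial D_i.
\end{cases}
\end{equation}
Our starting point is the exact count of Feltrin and Troestler \cite[Theorem~3.3]{FT}. The labelled hypotheses are listed at the end of this introduction.

\begin{theorem}[Feltrin and Troestler]\label{th-FT}
Let $N=1$. Assume $(h_*)$, $(g_+)$, $(g_0)$, $(g_\infty)$ and $g'(s)>g(s)/s$ for all $s>0$. Suppose that on each interval $D_i$ the weight has bounded variation, is symmetric about the midpoint, and is non-decreasing on the left half. Then, for large $\mu$, problem \eqref{P} has exactly $2^m-1$ positive solutions, all non-degenerate.
\end{theorem}

The conditions on the shape of $h$ make the positive solution of \eqref{L} unique and non-degenerate. Without them \eqref{L} can have several positive solutions \cite{MN}. On numerical evidence, it is conjectured in \cite[Section~4]{FT} that non-degeneracy alone suffices for an exact count. The proof of Theorem~\ref{th-FT} follows the sign of a solution of the linearized equation from one interval to the next, so it is confined to $N=1$. To our knowledge, no exact count was available for $N\ge2$ in the superlinear case. For the sublinear case, where solutions have dead cores, see \cite{BRQ}.

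We prove the conjecture for all integrable weights in dimension one, and extend it to every dimension. The general statement is Theorem~\ref{th-main}. The following is a special case.

\begin{theorem}\label{th-intro}
Let $g(u)=u^p$ with $1<p<p_S$. Let $h\in\mathcal C^1(\overline\Omega)$ be negative on $\partial\Omega$ and satisfy $\nabla h\ne0$ on $\{h=0\}$, and let $D_1,\dots,D_m$ be the components of $\{h>0\}$. Suppose that all positive solutions of the problems \eqref{L} are non-degenerate. Then their number $n_i$ on $D_i$ is finite and odd, and for large $\mu$ problem \eqref{P} has exactly
\[
(n_1+1)\cdots(n_m+1)-1
\]
positive solutions, all non-degenerate.
\end{theorem}

The count is thus congruent to $-1$ modulo $2^m$, and it equals $2^m-1$ precisely when all $n_i=1$. The non-degeneracy assumption holds for generic weights (Proposition~\ref{prop-generic}). It cannot be removed: Theorem~\ref{th-counter} gives a smooth weight with $m=n_1=1$ for which \eqref{P} has at least three positive solutions for all large $\mu$.

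The proof has two main ingredients. The first is an a priori bound that is uniform in $\mu$. For $N=1$ it is in \cite{FZ}. For $N\ge2$ and $h^+\sim\dist(\cdot,\partial D_i)^\gamma$, Amann and L\'opez-G\'omez \cite{ALG}, after \cite{BCN}, obtained bounds for subcritical $p<(N+1+\gamma)/(N-1)$; see also \cite{LGS}. Chen and Li \cite{CL} and Du and Li \cite{DL} reached the whole subcritical range by moving planes, for a fixed weight with conditions on both sides of the interface. We reach that range without any information on $\mu h^-$, through a Liouville theorem for functions that solve the equation in a half-space and are only subharmonic in the other one.

The second ingredient concerns the linearization. Since $g'(0)=0$ and the solutions tend to zero where $h<0$, it is not obvious that the potential $\mu h^-g'(u)$ still imposes a Dirichlet condition in the limit. We show, by a Hardy-type inequality, that it does so on the boundary of each hump where the limit is non-zero. As in \cite{FT}, one linear statement then gives both uniqueness and non-degeneracy. The overall scheme is close in spirit to Dancer's count on dumbbell domains \cite{Da88}.

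We now list the hypotheses. The domain $\Omega$ is Lipschitz, $h\in L^1(\Omega)$ if $N=1$, and $h\in L^\infty(\Omega)$ if $N\ge2$. We write $h\succ0$ on a set if $h\ge0$ a.e.\ and $h\not\equiv0$ there.
\begin{enumerate}[leftmargin=36pt]
\item[$(h_*)$] There are $\mathcal C^1$ domains $D_1,\dots,D_m\subseteq\Omega$ (intervals if $N=1$), with disjoint closures and union $D$, such that $h\succ0$ on each $D_i$ and $h\le0$ a.e.\ in $\Omega\setminus D$. Moreover, if $v\in H^1_0(\Omega)$ and $h^-v=0$ a.e., then $v|_D\in H^1_0(D)$.
\end{enumerate}
The last requirement holds if $h<0$ a.e.\ in the part of $\Omega\setminus D$ near $\partial D$. For $N=1$ it holds if $h^-\not\equiv0$ near each point of $\partial D\cap\Omega$, which is the normalization used in \cite{FT}. The function $g$ is of class $\mathcal C^1$ on $[0,+\infty[$ and satisfies
\begin{gather}
g(0)=0,\qquad g(s)>0\quad\text{for }s>0,\tag{$g_+$}\\
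g'(0)=0,\tag{$g_0$}\\
\lim_{s\to+\infty}g(s)/s=+\infty,\tag{$g_\infty$}\\
\liminf_{s\to0^+}sg'(s)/g(s)>0.\tag{$g_r$}
\end{gather}
Condition $(g_r)$ is a local weakening of the inequality $g'(s)>g(s)/s$. We set $g(s)=0$ for $s<0$. Finally, we assume one of the following.
\begin{enumerate}[leftmargin=36pt]
\item[$(B_1)$] $N=1$.
\item[$(B_2)$] $N\ge2$, $D$ is of class $\mathcal C^2$, and $g(s)=o(s^{(N+1)/(N-1)})$ as $s\to+\infty$.
\item[$(B_3)$] $N\ge2$, and $g(s)/s^p$ has a finite positive limit at $+\infty$ for some $1<p<p_S$. For each $x_*\in\overline D$ there is $\gamma\ge0$ such that $h(x)/\dist(x,\partial D)^\gamma$ has a finite positive limit as $x\to x_*$ in $D$.
\end{enumerate}
Solutions are weak solutions in $H^1_0$ that are continuous up to the boundary. To a solution $u$ of $-\Delta u=qg(u)$ we attach the form $w\mapsto\int|\nabla w|^2-qg'(u)w^2$ on $H^1_0$. The solution is \emph{non-degenerate} if the kernel of this form is trivial. Its \emph{Morse index} is the largest dimension of a subspace on which the form is negative definite.

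Section~\ref{sec-bounds} proves the a priori bounds and Section~\ref{sec-exact} the exact multiplicity theorem. Section~\ref{sec-ex} contains applications, the genericity result, the counterexample and two open problems.

\section{A priori bounds}\label{sec-bounds}

Extend $h$, and all functions in $H^1_0$, by zero. Let $\mathcal S$ be the set of functions $u=t+v$, with $t\ge0$ a constant and $0\le v\in H^1_0(\Omega)\cap\mathcal C(\overline\Omega)$, such that
\begin{equation}\label{S}
-\Delta u\le h^+g(u)\quad\text{in }\R^N,\qquad -\Delta u=h^+g(u)\quad\text{in }D.
\end{equation}
If $0\le v\in H^1_0(O)$ satisfies $-\Delta v\le f$ in an open set $O$, with $f\ge0$, then the same inequality holds in $\R^N$: test with $\varphi\min\{v/\eps,1\}$, where $0\le\varphi\in\mathcal C_c^\infty(\R^N)$. Hence $\mathcal S$ contains the non-negative solutions of \eqref{P} for all $\mu\ge0$, and those of \eqref{L}. Testing \eqref{S} with $(u-\max_{\overline D}u)^+$ shows that each $u\in\mathcal S$ attains its maximum in $\overline D$.

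We use two elementary facts. If $u$ is continuous and $-\Delta u\le A$ in $B_r(x)$ for a constant $A\ge0$, then
\begin{equation}\label{mean}
u(x)\le\frac1{|B_r|}\int_{B_r(x)}u+Ar^2.
\end{equation}
For $z\ge0$ and $\eps>0$ we have Picone's identity
\begin{equation}\label{picone}
\nabla z\cdot\nabla\Bigl(\frac{w^2}{z+\eps}\Bigr)=|\nabla w|^2-\Bigl|\nabla w-\frac{w\nabla z}{z+\eps}\Bigr|^2.
\end{equation}

The first lemma deals with arbitrary weights. It gives an estimate of Brezis--Turner type \cite{BT}; compare \cite{LGS}. Fix balls $\omega_i\Subset D_i$ on which $h\succ0$, and put $\Gamma(M)=\max_{[0,M]}g$.

\begin{lemma}\label{lem-rough}
Suppose that $N=1$ or that $D$ is of class $\mathcal C^2$. There are $c_0,C_0>0$, independent of $g$, such that if $u\in\mathcal S$ attains its maximum $M>0$ in $\overline D_i$, then
\[
\inf_{\omega_i}\frac{g(u)}u\le C_0,\qquad
\inf_{\omega_i}u\ge c_0M\min\Bigl\{1,\frac M{\Gamma(M)}\Bigr\}^{(N-1)/2}.
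\]
\end{lemma}

\begin{proof}
The function $u$ is superharmonic, hence positive, in $D_i$. Fix $\varphi\in\mathcal C_c^\infty(\omega_i)$ with $\int h\varphi^2>0$. By \eqref{picone}, $\int h\varphi^2g(u)/u\le\int|\nabla\varphi|^2$, which gives the first inequality. For $N=1$ the second one follows from concavity.

Let $N\ge2$ and $u(x_0)=M$ with $x_0\in\overline D_i$. By the interior ball condition there are $r_0>0$, depending only on $D$, and a ball $B_{r_0}(z)\subseteq D_i$ with $|x_0-z|=r_0$. Put $r=\delta\min\{1,M/\Gamma(M)\}^{1/2}$, where $\delta\le r_0/2$. By \eqref{mean},
\[
\int_{B_r(x_0)}(M-u)\le\|h\|_\infty\delta^2M|B_r|.
\]
The set $E=B_r(x_0)\cap B_{r_0}(z)$ contains a ball of radius $r/2$, and $M-u\ge0$. Fixing $\delta$ small, we get $\int_Eu\ge cMr^N$. Now $E$ lies in the shell $r_0-r<|x-z|<r_0$, and the spherical means of $u$ about $z$ are non-increasing in the radius. Therefore
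\[
cMr^N\le\int_Eu\le Cr\int_{B_{r_0/2}(z)}u.
\]
The balls $B_{r_0/2}(z)$ and $\omega_i$ lie in a fixed compact subset of $D_i$. So the last integral is at most $C\inf_{\omega_i}u$, by the weak Harnack inequality \cite[Theorem~8.18]{GT} and a chain of balls.
\end{proof}

For $(B_3)$ we use the theorem of Gidas and Spruck \cite{GS}: if $1<p<p_S$, then $-\Delta v=v^p$ has no positive classical solution in $\R^N$. We also need the following Liouville theorem. Its proof uses moving planes, in the tradition of \cite{Da92,DL}; the new feature is that no equation is imposed in the lower half-space.

\begin{proposition}\label{prop-liouville}
Let $N\ge2$, $1<p<p_S$ and $\gamma\ge0$. Set $a(t)=t^\gamma$ for $t>0$ and $a(t)=0$ for $t\le0$. If $0\le v\in L^\infty(\R^N)$ satisfies, in the sense of distributions,
\[
-\Delta v\le a(y_N)v^p\quad\text{in }\R^N,\qquad-\Delta v=a(y_N)v^p\quad\text{in }\{y_N>0\},
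\]
then $v=0$ a.e.
\end{proposition}

\begin{proof}
By the scaling $v\mapsto s^{(2+\gamma)/(p-1)}v(s\,\cdot)$ we may assume $v\le1$. In $\{y_N>0\}$ the function $v$ is of class $\mathcal C^2$. For $\lambda>0$ let $\Sigma_\lambda=\{y_N<\lambda\}$ and $v_\lambda(y)=v(y',2\lambda-y_N)$. Since $a$ is non-decreasing,
\begin{equation}\label{reflect}
-\Delta(v-v_\lambda)\le a(y_N)v^p-a(2\lambda-y_N)v_\lambda^p\le p\,a(y_N)v^{p-1}(v-v_\lambda)^+\quad\text{in }\Sigma_\lambda.
\end{equation}
We shall use the Phragm\'en--Lindel\"of principle: a bounded subharmonic function in $\Sigma_\lambda$ that vanishes continuously on $\partial\Sigma_\lambda$ is non-positive.

\step{Step 1. A criterion.} Let $0\le\beta\in L^\infty(0,\lambda)$ satisfy $p\,a(y_N)v^{p-1}\le\beta(y_N)$ at all points of $\{0<y_N<\lambda\}$ where $v>v_\lambda$. We claim that
\begin{equation}\label{criterion}
\lambda\int_0^\lambda\beta<1\quad\Longrightarrow\quad v\le v_\lambda\ \text{ a.e.\ in }\Sigma_\lambda.
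\end{equation}
Let $S=\|(v-v_\lambda)^+\|_{L^\infty(\Sigma_\lambda)}$ and $\psi(t)=\int_0^\lambda\min\{\lambda-t,\lambda-s\}\beta(s)\,ds$. Then $-\psi''=\beta\mathbf 1_{]0,\lambda[}$ on $]-\infty,\lambda[$, $\psi(\lambda)=0$, and $0\le\psi\le\lambda\int_0^\lambda\beta$. By \eqref{reflect}, the function $v-v_\lambda-S\psi(y_N)$ is subharmonic, hence non-positive. So $S\le S\lambda\int_0^\lambda\beta$, which proves \eqref{criterion}.

The choice $\beta=p\lambda^\gamma$ gives $v\le v_\lambda$ for all small $\lambda$. In particular, if $v$ vanishes in $\{y_N>0\}$, then $v=0$ a.e. Otherwise $v>0$ in $\{y_N>0\}$, and we seek a contradiction.

\step{Step 2. We have $v\le v_\lambda$ in $\Sigma_\lambda$ for all $\lambda>0$.} Suppose not, and let $\Lambda\in\,]0,+\infty[$ be the infimum of the values for which this fails. By continuity, $w=v_\Lambda-v\ge0$ in $\Sigma_\Lambda$. Fix $0<\eps<\min\{1,\Lambda/2\}$, and consider a point $y$ with
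\begin{equation}\label{points}
\eps\le y_N\le\Lambda-\eps,\qquad v(y)\ge\eps.
\end{equation}
The constants below may depend on $\eps$ and $\Lambda$, but not on $y$. In the slab $\{0<y_N<2\Lambda+4\}$, the function $v$ solves a linear equation with a bounded coefficient. Harnack's inequality therefore gives $v\ge c_1>0$ on $B_1((y',2\Lambda+2))$. This ball is the reflection of $B=B_1((y',-2))$. The first inequality in \eqref{reflect}, together with $w\ge0$, yields $-\Delta w\ge c_1^p\mathbf 1_B$ in $\Sigma_\Lambda$. If $G$ is the Green function of $\Sigma_\Lambda$, it follows that
\[
w(y)\ge c_1^p\int_BG(y,\xi)\,d\xi\ge c_2>0,
\]
because the integral is a positive continuous function of $y_N$ alone. Also, $\nabla v$ is bounded in $\{\Lambda\le y_N\le2\Lambda+2\}$. Hence, for $\lambda\in[\Lambda,\Lambda+\eps]$ close enough to $\Lambda$, we have $v_\lambda>v$ at all points satisfying \eqref{points}. For such $\lambda$, Step~1 applies with
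\[
\beta=p(\Lambda+1)^\gamma\bigl(\eps^{p-1}+\mathbf 1_{]0,\eps[\,\cup\,]\Lambda-\eps,\lambda[}\bigr).
\]
Since $\lambda\int_0^\lambda\beta<1$ for small $\eps$, this contradicts the definition of $\Lambda$.

\step{Step 3. Conclusion.} By Step~2, $v$ is non-decreasing in $y_N$ in the upper half-space. So $v\ge c>0$ on $\{|y'|\le1,\ y_N\ge1\}$. If $\gamma>0$, comparison with a paraboloid in $B_1(te_N)$ gives $v(te_N)\ge(t-1)^\gamma c^p/(2N)$ for $t\ge2$, contradicting $v\le1$. If $\gamma=0$, the translates $v(\cdot+te_N)$ converge as $t\to+\infty$ to a positive entire solution of $-\Delta v=v^p$, contradicting \cite{GS}.
\end{proof}

\begin{theorem}\label{th-bound}
Assume $(h_*)$, $(g_+)$, $(g_\infty)$ and one of $(B_1)$--$(B_3)$. Then $\mathcal S$ is bounded in $L^\infty$.
\end{theorem}

\begin{proof}
Suppose that $u_n\in\mathcal S$ and $M_n=\max u_n=u_n(x_n)\to+\infty$, with $x_n\in\overline D_i$ and $x_n\to x_*$. Under $(B_1)$ or $(B_2)$, the second inequality of Lemma~\ref{lem-rough} gives $\inf_{\omega_i}u_n\to+\infty$. This contradicts the first inequality and $(g_\infty)$.

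Under $(B_3)$ we rescale. Let $\gamma$ be the exponent at $x_*$, let $d_n=\dist(x_n,\partial D)$, and define $r_n>0$ by
\[
r_n^2(r_n+d_n)^\gamma M_n^{p-1}=1.
\]
Then $r_n\to0$, and along a subsequence $d_n/r_n\to\delta\in[0,+\infty]$. Let $\xi_n=x_n$ if $\delta=+\infty$. Otherwise let $\xi_n\in\partial D_i$ be a point nearest to $x_n$. Put
\[
v_n(y)=\frac{u_n(\xi_n+r_ny)}{M_n},\qquad q_n(y)=\frac{h^+(\xi_n+r_ny)}{(r_n+d_n)^\gamma}.
\]
Then $0\le v_n\le1$, and $v_n(y_n)=1$ for a bounded sequence $(y_n)$. Moreover
\[
-\Delta v_n\le q_nM_n^{-p}g(M_nv_n)\quad\text{in }\R^N,
\]
with equality in $(D_i-\xi_n)/r_n$. By $(B_3)$, the $q_n$ are locally uniformly bounded, and $M_n^{-p}g(M_ns)$ converges uniformly on $[0,1]$ to a positive multiple of $s^p$.

Testing with $\zeta^2v_n$, for cut-off functions $\zeta$, shows that $(v_n)$ is bounded in $H^1_{\rm loc}$. So, along a subsequence, $v_n\to v$ in $L^2_{\rm loc}$ and a.e. Applying \eqref{mean} at $y_n$ with a small fixed radius shows that $v\not\equiv0$.

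If $\delta=+\infty$, the rescaled domains exhaust $\R^N$ and $q_n$ tends to a positive constant. A multiple of $v$ then contradicts \cite{GS}. If $\delta<+\infty$, then $x_*\in\partial D_i$, and we take $e_N$ to be the inner normal at $x_*$. Since $D_i$ is of class $\mathcal C^1$, the signed distance from $\xi_n+r_ny$ to $\partial D_i$, divided by $r_n$, tends to $y_N$ locally uniformly. Hence $q_n$ tends a.e.\ to a positive multiple of $a(y_N)$, and a multiple of $v$ contradicts Proposition~\ref{prop-liouville}.
\end{proof}

\section{Exact multiplicity}\label{sec-exact}

In this section we assume $(h_*)$, $(g_+)$, $(g_0)$, $(g_\infty)$, $(g_r)$ and one of $(B_1)$--$(B_3)$. By $(g_r)$, we can fix $s_0>0$ and $\theta\in\,]0,1]$ such that
\begin{equation}\label{theta}
sg'(s)\ge\theta g(s)\quad\text{for }0\le s\le s_0.
\end{equation}
Let $X=\mathcal C(\overline\Omega)$. For $f\in L^\infty(\Omega)$, let $Kf\in H^1_0(D)$ be the solution of $-\Delta u=h^+f$ in $D$, extended by zero. The operator $K\colon L^\infty(\Omega)\to X$ is compact, by \cite[Theorem~8.29]{GT} if $N\ge2$ and by direct integration if $N=1$. Hence it sends weak-$*$ convergent sequences to uniformly convergent ones. We write $K_i$ for the same operator on $D_i$ alone.

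A \emph{limit profile} is a fixed point $U\in X$ of $T_\infty u=Kg(u)$. Equivalently, $U$ vanishes outside $D$, and on each $D_i$ it is either zero or a positive solution of \eqref{L}. We put $D_U=\{U>0\}$, a union of some of the $D_i$. The first proposition extends \cite[Proposition~3.2]{FT}.

\begin{proposition}\label{prop-conv}
Let $\tilde g\colon[0,+\infty[\,\to[0,+\infty[$ be continuous and positive on $]0,+\infty[$. Let $\mu_n\to+\infty$, let $f_n\ge0$ be bounded in $L^\infty(\Omega)$, and let $u_n\in H^1_0(\Omega)\cap X$ be non-negative solutions of
\[
-\Delta u_n+\mu_nh^-\tilde g(u_n)=h^+f_n.
\]
Then, along a subsequence, $f_n\to f$ weakly-$*$ and $u_n\to Kf$ in $H^1_0(\Omega)$ and in $X$.

In particular, every sequence of non-negative solutions of \eqref{P} with $\mu=\mu_n$ has a subsequence that converges to a limit profile in $H^1_0(\Omega)$ and in $X$.
\end{proposition}

\begin{proof}
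Testing with $u_n$ gives
\[
\int_\Omega|\nabla u_n|^2+\mu_n\int_\Omega h^-\tilde g(u_n)u_n=\int_\Omega h^+f_nu_n.
\]
So $(u_n)$ is bounded in $H^1_0(\Omega)$. Along a subsequence, $f_n\to f$ weakly-$*$, and $u_n\to u$ weakly in $H^1_0$, in $L^2$ and a.e.\ (uniformly if $N=1$). Fatou's lemma gives $h^-u=0$, so $u|_D\in H^1_0(D)$ by $(h_*)$. Test functions supported in $D$ show that $u=Kf$ in $D$. Hence
\[
\limsup_n\int_\Omega|\nabla u_n|^2\le\int_\Omega h^+fu=\int_D|\nabla u|^2.
\]
Thus $u_n\to u$ strongly in $H^1_0$, and $\nabla u=0$ a.e.\ outside $D$. So $u-Kf\in H^1_0(\Omega)$ has zero gradient, and $u=Kf$.

It remains to prove uniform convergence when $N\ge2$. The maximum principle in $D$ gives $u_n\ge Kf_n$, and $Kf_n\to u$ uniformly. On the other hand, $-\Delta u_n\le C$ in $\R^N$. By \eqref{mean} and $L^1$ convergence, for each $r>0$,
\[
\limsup_n\,\sup_{\R^N}(u_n-u)\le\sup_{|x-y|\le r}|u(x)-u(y)|+Cr^2.
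\]
The right-hand side tends to zero with $r$.

For the last assertion, take $\tilde g=g$ and $f_n=g(u_n)$, which is bounded by Theorem~\ref{th-bound}.
\end{proof}

\begin{proposition}\label{prop-lin}
Let $U$ be a limit profile whose restrictions to the components of $D_U$ are non-degenerate, and let $j(U)$ be the sum of their Morse indices. Let $\mu_n\to+\infty$, and let $u_n,v_n$ be non-negative solutions of \eqref{P} with $\mu=\mu_n$, both converging to $U$ in $H^1_0(\Omega)$ and in $X$. Put
\[
G_n=\int_0^1g'\bigl(su_n+(1-s)v_n\bigr)\,ds,\qquad
Q_n(w)=\int_\Omega|\nabla w|^2-(h^+-\mu_nh^-)G_nw^2.
\]
Then, for large $n$, the form $Q_n$ on $H^1_0(\Omega)$ has trivial kernel and index $j(U)$.
\end{proposition}

\begin{proof}
We have $G_n\to g'(U)$ uniformly, and $g'(U)=0$ outside $D_U$.

\step{Step 1. A Hardy-type inequality.} Let $z_n=u_n+v_n$. We claim that, for large $n$, we have $G_n\ge0$ in $\Omega\setminus D$ and
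\begin{equation}\label{hardy}
\int_\Omega\frac{|\nabla z_n|^2}{(z_n+\eps)^2}\,w^2\le\frac4\theta\int_\Omega\bigl(|\nabla w|^2+\mu_nh^-G_nw^2\bigr)
\quad\text{for all }w\in H^1_0(\Omega),\ \eps>0.
\end{equation}
By \eqref{theta}, $g(s)/s^\theta$ is non-decreasing on $]0,s_0]$. So, for $0\le t<s\le s_0$,
\[
\frac{g(s)-g(t)}{s-t}\ge g(s)\,\frac{1-(t/s)^\theta}{s-t}\ge\theta\,\frac{g(s)}s\ge\frac\theta2\,\frac{g(s)+g(t)}{s+t}.
\]
For large $n$ we have $u_n,v_n\le s_0$ in $\Omega\setminus D$. There, $G_n\ge0$ and $g(u_n)+g(v_n)\le(2/\theta)G_nz_n$; where $u_n=v_n$, this is \eqref{theta}. Adding the equations for $u_n$ and $v_n$ gives
\[
-\Delta z_n+\frac2\theta\mu_nh^-G_nz_n\ge0\quad\text{in }\Omega.
\]
For bounded $w$, we test with $w^2/(z_n+\eps)$ and use \eqref{picone} to get
\[
\int_\Omega\Bigl|\nabla w-\frac{w\nabla z_n}{z_n+\eps}\Bigr|^2\le\int_\Omega|\nabla w|^2+\frac2\theta\mu_n\int_\Omega h^-G_nw^2.
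\]
This implies \eqref{hardy}. The case of unbounded $w$ follows by truncation.

\step{Step 2. Recovering the Dirichlet condition.} We claim that
\begin{equation}\label{trace}
w\in H^1(D_U),\quad\int_{D_U}\frac{|\nabla U|^2}{U^2}\,w^2<+\infty\quad\Longrightarrow\quad w\in H^1_0(D_U).
\end{equation}
Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,+\infty[$. Since $U\in\mathcal C^1(D_U)$ vanishes continuously on $\partial D_U$, the function $w\chi(U/\eps)$ lies in $H^1$ and has compact support in $D_U$. Moreover,
\[
|w\nabla\chi(U/\eps)|\le C\,|w|\,\frac{|\nabla U|}U\,\mathbf 1_{\{U\le2\eps\}}.
\]
So $w\chi(U/\eps)\to w$ in $H^1(D_U)$ as $\eps\to0$, by dominated convergence.

\step{Step 3. Splitting the form.} Let $Q_\infty(w)=\int_{D_U}|\nabla w|^2-h^+g'(U)w^2$ on $H^1_0(D_U)$. Let $E$ be the span of its eigenfunctions with negative eigenvalue. Then $\dim E=j(U)$. By non-degeneracy, $Q_\infty$ is positive on the non-zero elements of $H^1_0(D_U)$ that are $L^2$-orthogonal to $E$. Since $Q_n\to Q_\infty$ on $E$, the form $Q_n$ is negative definite on $E$ for large $n$.

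Let $F\subseteq H^1_0(\Omega)$ be the $L^2$-orthogonal complement of $E$. We claim that $Q_n$ is positive definite on $F$ for large $n$. Otherwise, along a subsequence, there are $w_n\in F$ with $\|\nabla w_n\|_{L^2}=1$ and $Q_n(w_n)\le0$. We may assume that $w_n\to w$ weakly in $H^1_0$ and a.e., and that $\nabla z_n\to2\nabla U$ a.e. By compactness of the Sobolev embedding,
\[
1+\mu_n\int_\Omega h^-G_nw_n^2\le\int_\Omega h^+G_nw_n^2\longrightarrow\int_{D_U}h^+g'(U)w^2.
\]
So the limit is at least $1$, and the right-hand side of \eqref{hardy} is bounded along $(w_n)$. Take $\eps=1/n$ in \eqref{hardy}. Fatou's lemma and \eqref{trace} give $\tilde w=w|_{D_U}\in H^1_0(D_U)$. This function is non-zero and orthogonal to $E$, yet
\[
\int_{D_U}|\nabla\tilde w|^2\le1\le\int_{D_U}h^+g'(U)\tilde w^2.
\]
Thus $Q_\infty(\tilde w)\le0$, a contradiction.

It follows that $Q_n$ has index $\dim E$. If $e+f$ is in its kernel, with $e\in E$ and $f\in F$, then testing with $e$ and with $f$ gives $Q_n(e)=Q_n(f)$. Hence $e=f=0$.
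\end{proof}

We come to the main result.

\begin{theorem}\label{th-main}
Assume $(h_*)$, $(g_+)$, $(g_0)$, $(g_\infty)$, $(g_r)$ and one of $(B_1)$--$(B_3)$. Suppose that, for each $i$, all positive solutions of \eqref{L} are non-degenerate. Then their number $n_i$ is finite and odd, and there is $\mu^{**}>0$ such that, for every $\mu>\mu^{**}$, problem \eqref{P} has exactly
\[
\prod_{i=1}^m(n_i+1)-1
\]
positive solutions. They can be labelled $u_{U,\mu}$, with $U$ ranging over the non-zero limit profiles, so that $u_{U,\mu}\to U$ in $H^1_0(\Omega)$ and uniformly as $\mu\to+\infty$. Each $u_{U,\mu}$ is non-degenerate and has Morse index $j(U)$.
\end{theorem}

\begin{proof}
\step{Step 1. Counting the limit profiles.} The map $T_\infty\colon X\to X$ is completely continuous and of class $\mathcal C^1$. At a limit profile $U$, an element of the kernel of $I-T_\infty'(U)$ belongs to $H^1_0(D)$ and solves $-\Delta w=h^+g'(U)w$ in $D$. It vanishes on $D_U$ by non-degeneracy, and on $D\setminus D_U$ by $(g_0)$. So $U$ is an isolated fixed point, of Leray--Schauder index $\pm1$. The set of limit profiles is bounded by Theorem~\ref{th-bound}, hence compact, hence finite. It has $\prod_i(n_i+1)$ elements, including $0$.

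To see that $n_i$ is odd, consider the homotopy $v\mapsto K_ig(t+v)$ on $\mathcal C(\overline D_i)$, for $t\ge0$. Its fixed points are non-negative. By Theorem~\ref{th-bound}, applied with $\Omega=D=D_i$, they satisfy $t+v\le R$ for some $R$ independent of $t$. In particular there are none for $t>R$. So at $t=0$ the degree on a large ball is zero. It is also a sum of $n_i+1$ terms equal to $\pm1$, so $n_i$ is odd.

\step{Step 2. Localization.} Choose open balls $\mathcal B_U\subset X$ centred at the limit profiles, with radii less than $s_0$ and disjoint closures. By Proposition~\ref{prop-conv}, for large $\mu$ every non-negative solution of \eqref{P} lies in one of these balls. Moreover, the solutions in $\mathcal B_U$ converge to $U$ in $H^1_0(\Omega)$ and in $X$ as $\mu\to+\infty$.

\step{Step 3. Existence in each ball.} Let $\tilde g(s)=g(\min\{s,s_0\})$. This function is bounded and non-decreasing. For $u\in X$, let $T_\mu u\in H^1_0(\Omega)$ be the unique solution of
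\[
-\Delta v+\mu h^-\tilde g(v)=h^+g(u),
\]
obtained by minimizing a strictly convex functional. Testing with $v^-$ shows that $v\ge0$. For $u$ in a bounded set, $|\Delta v|\le C_\mu|h|$, so $v$ stays in a compact subset of $X$. The monotonicity of $\tilde g$ makes $T_\mu$ continuous into $H^1_0$, and therefore into $X$. Thus $T_\mu$ is completely continuous.

If $\mu_n\to+\infty$ and $u_n\in\overline{\mathcal B}_U$, then Proposition~\ref{prop-conv}, with $f_n=g(u_n)$, shows that $T_{\mu_n}u_n$ and $T_\infty u_n$ have the same limit along a subsequence. Hence $T_\mu\to T_\infty$ uniformly on $\overline{\mathcal B}_U$. So, for large $\mu$,
\[
\deg(I-T_\mu,\mathcal B_U,0)=\deg(I-T_\infty,\mathcal B_U,0)=\pm1,
\]
and $T_\mu$ has a fixed point $u\in\mathcal B_U$. Outside $D$ we have $U=0$, so $0\le u<s_0$ and $\tilde g(u)=g(u)$. Thus $u$ solves \eqref{P}. If $U\ne0$, then $u\ne0$, and $u$ is positive by the strong maximum principle (by Cauchy uniqueness if $N=1$).

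\step{Step 4. Uniqueness in each ball.} Suppose that, for some $\mu_n\to+\infty$, the ball $\mathcal B_U$ contains two distinct non-negative solutions $u_n,v_n$. Then $u_n-v_n$ lies in the kernel of $Q_n$, contradicting Proposition~\ref{prop-lin}. So, for large $\mu$, each ball contains exactly one non-negative solution, and in $\mathcal B_0$ it is the zero solution. This gives the count. Proposition~\ref{prop-lin} with $u_n=v_n$ gives non-degeneracy and the Morse index.
\end{proof}

Theorem~\ref{th-intro} is the case $(B_1)$, or the case $(B_3)$ with $\gamma=1$ on $\partial D$. Theorem~\ref{th-FT} is also recovered: under its hypotheses, \eqref{L} has at most one positive solution, and it is non-degenerate \cite[Theorem~2.9 and Proposition~2.10]{FT}.

\section{Examples and open problems}\label{sec-ex}

We begin with cases in which the number of solutions is $2^m-1$. The first one needs no assumption on the shape of the weight.

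\begin{corollary}
Assume $(h_*)$, let $g(u)=u^p$, and suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N=1$ or $D$ is of class $\mathcal C^2$, and $1<p<p_0$ for a suitable $p_0=p_0(h^+,D)>1$.
\item Each $D_i$ is a ball on which $h$ is constant, and $1<p<p_S$.
\item $N=2$, each $D_i$ is a smooth convex domain on which $h$ is constant, and $p>1$.
\end{enumerate}
Then, for large $\mu$, problem \eqref{P} has exactly $2^m-1$ positive solutions. They are non-degenerate, and exactly $\binom mj$ of them have Morse index $j$, for $1\le j\le m$.
\end{corollary}

\begin{proof}
It suffices to show that \eqref{L} has a unique positive solution and that it is non-degenerate. Indeed, that solution is then a multiple of a minimizer of $\int|\nabla u|^2$ under the constraint $\int h|u|^{p+1}=1$, so it has Morse index one.

Uniqueness and non-degeneracy for $-\Delta u=u^p$ are classical in a ball \cite{GNN,DGP}. In a smooth convex planar domain they are proved for all $p>1$ in the recent preprints \cite[Theorem~1.1]{CLPZZ} and \cite[Theorem~1.1 and Corollary~1.5]{BCDT}. This settles (ii) and (iii).

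For (i) we adapt the known argument for $p$ close to $1$ \cite{Lin,DGP}. Let $\lambda_1<\lambda_2$ be the first two eigenvalues of $-\Delta\varphi=\lambda h\varphi$ in $H^1_0(D_i)$. Let $u_n$ be positive solutions of \eqref{L} with exponents $p_n\to1^+$, and set $\Lambda_n=\|u_n\|_\infty^{p_n-1}$. Lemma~\ref{lem-rough} gives
\[
c_0^{p_n-1}\Lambda_n\min\{1,\Lambda_n^{-1}\}^{(N-1)(p_n-1)/2}\le C_0,
\]
so $(\Lambda_n)$ is bounded. The functions $\varphi_n=u_n/\|u_n\|_\infty$ satisfy $\varphi_n=\Lambda_nK_i(\varphi_n^{p_n})$. By compactness, their limit points are non-negative eigenfunctions, and $\Lambda_n\to\lambda_1$.

Hence, for $p$ close to $1$, every positive solution satisfies $p\|u\|_\infty^{p-1}<\lambda_2$. Given two positive solutions $u,v$, possibly equal, let $G=p\int_0^1(su+(1-s)v)^{p-1}\,ds$. Then $G>u^{p-1}$ in $D_i$ and $\sup G<\lambda_2$. So the first eigenvalue of $-\Delta w=\nu hGw$ is less than $1$, and the second is greater than $1$. Since $1$ is not an eigenvalue, $u=v$ and $u$ is non-degenerate.
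\end{proof}

Multiplying $h$ by a positive continuous function preserves $(h_*)$ and $(B_1)$--$(B_3)$. A transversality argument in the manner of \cite{ST} shows that it typically produces non-degeneracy.

\begin{proposition}\label{prop-generic}
Let $h$ and $g$ satisfy the standing assumptions of Section~\ref{sec-exact}. For $\rho$ in a residual subset of $\mathcal R=\{\rho\in X:\min\rho>0\}$, the conclusions of Theorem~\ref{th-main} hold for the weight $\rho h$.
\end{proposition}

\begin{proof}
Fix $i$ and consider the $\mathcal C^1$ map $\Phi(u,\rho)=u-K_i(\rho g(u))$ on $(\mathcal C(\overline D_i)\setminus\{0\})\times\mathcal R$. Its zeros are the positive solutions of \eqref{L} with weight $\rho h$. The spaces are separable and $\partial_u\Phi$ is Fredholm of index zero. By the Sard--Smale transversality theorem, if $0$ is a regular value of $\Phi$, then it is a regular value of $\Phi(\cdot,\rho)$ for a residual set of $\rho$. The latter property is the required non-degeneracy.

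Let $\Phi(u,\rho)=0$ and $w\in\ker\partial_u\Phi$. Suppose that $K_i(wg(u))=\partial_u\Phi\,v$ for some $v$. Then $v\in H^1_0(D_i)$ and $-\Delta v-\rho hg'(u)v=hg(u)w$. Testing with $w$ gives $\int hg(u)w^2=0$. So $hw=0$, whence $\Delta w=0$ and $w=0$. Thus $w\mapsto\partial_\rho\Phi\,w=-K_i(wg(u))$ maps the kernel of $\partial_u\Phi$ injectively into its cokernel, which has the same dimension. Hence the derivative of $\Phi$ is onto.
\end{proof}

One may hope that the count remains valid without non-degeneracy, at least when each limit problem has a unique positive solution. This is false.

\begin{theorem}\label{th-counter}
Let $\Omega=\,]-2,2[$ and $g(u)=u^2$. There is an even weight $h\in\mathcal C^\infty(\overline\Omega)$, satisfying $(h_*)$ with $m=1$, such that \eqref{L} has exactly one positive solution, while \eqref{P} has at least three for all large $\mu$.
\end{theorem}

\begin{proof}
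\step{Step 1. A model with three point masses.} Let $c=100/729$. For $0<\eps<1/4$, let $q_\eps$ be the convolution of $\delta_{-1}+2c\,\delta_0+\delta_1$ with an even non-negative mollifier supported in $[-\eps,\eps]$. Let $u(t;y,s)$ solve $u''+q_\eps u^2=0$ with $u(0)=y$ and $u'(0)=s$. It is affine for $t\ge5/4$. For $L>5/4$, put $k=k(L)=L/(L-1)$ and split into even and odd parts in $s$:
\[
\frac{u(L;y,s)}{L-1}=A_\eps(y,\sigma,k)+sB_\eps(y,\sigma,k),\qquad\sigma=s^2.
\]
Since $q_\eps$ is even, the Dirichlet conditions at $\pm L$ read $A_\eps=sB_\eps=0$.

Across each layer of the support of $q_\eps$, the value of $u$ changes by $O(\eps)$. Its slope decreases by the mass of the layer times $u^2$, up to $O(\eps)$. This holds uniformly for bounded complex $(y,s)$. Writing $x=y-cy^2$, we find $u(\pm1)\to x\pm s$, and the holomorphic functions $A_\eps,B_\eps$ converge locally uniformly, with all derivatives, to
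\[
A_0=kx-y-x^2-\sigma,\qquad B_0=k-2x.
\]
Both vanish at $(y,\sigma,k)=(y_0,0,k_0)$, where $y_0=81/25$ and $k_0=18/5$. At this point $x=9/5$ and $dx/dy=1/9$, so
\begin{equation}\label{jac}
\frac{\partial(A_0,B_0)}{\partial(y,\sigma,k)}=\begin{pmatrix}-1&-1&9/5\\-2/9&0&1\end{pmatrix}.
\end{equation}

For $k=k_0$, the only real solution of $A_0=sB_0=0$ with $y>0$ and $x>0$ is $(y,s)=(y_0,0)$. Indeed, if $s\ne0$, then $x=9/5$, so $y\in\{81/25,81/20\}$. This gives $s^2=x^2-y\le0$, which is absurd. If $s=0$, put $\tau=cy\in\,]0,1[$. Then
\[
k=x+\frac yx=\frac{\tau(1-\tau)}c+\frac1{1-\tau}.
\]
The right-hand side is strictly increasing in $\tau$, because $(2\tau-1)(1-\tau)^2\le1/27<c$.

\step{Step 2. The weight.} The $(y,k)$-minor of \eqref{jac} is non-zero. So, for small $\eps$, there is $(y_\eps,k_\eps)$, tending to $(y_0,k_0)$, such that $A_\eps=B_\eps=0$ at $(y_\eps,0,k_\eps)$. Define $L=L_\eps$ by $k(L)=k_\eps$, so that $L_\eps\to18/13>5/4$. The concave function $U=u(\cdot;y_\eps,0)$ is a positive solution of the Dirichlet problem on $D_1=\,]-L,L[$.

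We claim that it is the only one when $\eps$ is small. By concavity, any positive solution is comparable to its maximum on $[-5/4,5/4]$. The Green representation then bounds this maximum above and away from zero, uniformly in $\eps$. By Step~1, its data $(y,s)$ tend to $(y_0,0)$ as $\eps\to0$. By \eqref{jac}, for small $\eps$ the maps
\[
y\mapsto A_\eps(y,0,k_\eps),\qquad(y,\sigma)\mapsto(A_\eps,B_\eps)(y,\sigma,k_\eps)
\]
are injective on fixed neighbourhoods of $y_0$ and of $(y_0,0)$. The second map excludes $s\ne0$, and the first then gives $y=y_\eps$.

We fix such an $\eps$, so small that at $(y_\eps,0,k_\eps)$ we also have $\partial_yA_\eps\ne0$ and
\begin{equation}\label{beta}
0<\beta:=\frac{\partial_yB_\eps\,\partial_kA_\eps}{\partial_yA_\eps}<\frac12\,\partial_kB_\eps.
\end{equation}
This is possible because $\beta\to2/5$ and $\partial_kB_\eps\to1$. Let $h=q_\eps$ on $[-L,L]$, and $h(t)=-e^{-1/(|t|-L)}$ for $L<|t|\le2$.

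\step{Step 3. Even solutions have Morse index at least two.} Let $u_\mu$ be any even positive solution of \eqref{P}. Since $\int(u_\mu')^2\le\int h^+u_\mu^3$, these solutions stay away from zero. So $u_\mu\to U$ as $\mu\to+\infty$, by Proposition~\ref{prop-conv}. Therefore $y_\mu=u_\mu(0)\to y_\eps$ and $\ell=-u_\mu(L)/u_\mu'(L)\to0^+$.

The function $u(\cdot;y_\mu,0)$ agrees with $u_\mu$ on $[0,L]$ and vanishes at $L+\ell$. Put $\eta=\ell/(L-1)^2$, so that $k(L+\tau\ell)=k_\eps-\tau\eta+o(\eta)$ for $\tau\in[0,1]$. From $A_\eps(y_\mu,0,k(L+\ell))=0$ we get $y_\mu-y_\eps=(\partial_kA_\eps/\partial_yA_\eps)\eta+o(\eta)$. The odd solution $w=\partial_su(\cdot;y_\mu,0)$ of the linearized equation thus satisfies
\[
\frac{w(L+\tau\ell)}{L+\tau\ell-1}=B_\eps\bigl(y_\mu,0,k(L+\tau\ell)\bigr)=(\beta-\tau\,\partial_kB_\eps)\eta+o(\eta).
\]
Take $\tau=0$ and $\tau=1/2$. By \eqref{beta}, for large $\mu$,
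\[
w(L)>0>w(L)+\tfrac\ell2w'(L).
\]

Let $\phi$ be the odd function equal to $w$ on $[0,L]$ and to $w(L)u_\mu/u_\mu(L)$ on $[L,2]$. Let $Q$ be the form attached to $u_\mu$. Since $\int_L^2(u_\mu')^2+\mu h^-u_\mu^3=u_\mu(L)^2/\ell$, we obtain
\[
\tfrac12Q(\phi)=w(L)w'(L)+\frac{w(L)^2}{u_\mu(L)^2}\int_L^2\bigl((u_\mu')^2+2\mu h^-u_\mu^3\bigr)\le w(L)w'(L)+\frac2\ell w(L)^2<0.
\]
Also $Q(u_\mu)=-\int(u_\mu')^2<0$, and $u_\mu$ and $\phi$ are $Q$-orthogonal by parity. So $u_\mu$ has Morse index at least two.

\step{Step 4. Three solutions.} Minimize $\int(v')^2$ under the constraint $\int(h^+-\mu h^-)|v|^3=1$, first in $H^1_0(\Omega)$ and then among even functions. Each problem has a non-negative minimizer, and a multiple of it is a positive solution of \eqref{P}. The first solution has Morse index at most one, so it is not even when $\mu$ is large. This solution, its reflection, and the even solution are distinct.
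\end{proof}

Two questions remain open here. First, when $N\ge2$ and $(N+1)/(N-1)\le p<p_S$, our a priori bound uses the behaviour of $h^+$ prescribed in $(B_3)$. We do not know how far this can be weakened. Second, Theorem~\ref{th-main} reduces the count to the limit problems, but does not solve them. For the weight in \cite[Section~4]{FT} that displays seven numerical branches, it gives exactly $4\cdot2-1=7$ solutions for large $\mu$, provided that $u''+t^2u^3=0$, $u(\pm1)=0$, has exactly three positive solutions, all non-degenerate. This is supported by the computations in \cite{FT}, but is not proved here.

\end{document}
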